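\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\setlist[enumerate]{noitemsep,topsep=1pt,label=(\arabic*)}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathrm B}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\ret}{{\textup{r\'et}}}
\newcommand{\mot}{{\mathrm{mot}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\Zar}{{\mathrm{Zar}}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

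\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{\bf Inverting $\rho$ on arbitrary motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any base scheme, and with no base point or connectivity hypothesis, we characterize the motivic spaces that are local for $\rho:S^0\to\Gm$ in terms of the real étale topology. We give closed formulas for the $\rho$-localization and the real étale localization of every motivic space, and show that they agree on a large class of disconnected spaces. For a smooth real variety they agree exactly when the variety is rationally connected and has a real point.
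\end{abstract}

{\footnotesize\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
Let $\rho:S^0=\{\pm1\}\to\Gm$ be the evident map. Bachmann proved that inverting $\rho$ on motivic spectra has the same effect as imposing real étale descent \cite{Bac18,Bac21}. An unstable version for simply connected spaces over a perfect field appears in \cite[\S2.3]{ABH}. The strongest unstable result known to us is due to Asok, Bachmann, Elmanto and Hopkins \cite[Theorem 1.1]{ABEH}. It identifies real étale motivic spaces over a scheme $S$ with sheaves on the real spectrum $RS$. It also says that for a \emph{pointed connected} motivic space $X$, the real étale motivic localization $L_\ret X$ is the telescope $X[\rho^{-1}]=\colim_n\Gm^{\wedge n}\wedge X$, which is therefore also the Bousfield localization $L_\rho X$.

As observed there, the telescope gives the wrong answer for $S^0$. This leaves three questions about a general motivic space $X$. What is $L_\rho X$? What is $L_\ret X$? Do they agree? We answer the first two by formulas. The answer to the third is no, and for real varieties we determine exactly when it is yes.

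Write $\Spc(S)$ for the $\infty$-category of $\A^1$-invariant Nisnevich sheaves of spaces on $\Sm_S$. We call $X\in\Spc(S)$ \emph{$\rho$-local} if evaluation at $1$ and $-1$ gives an equivalence
\[
X(\Gm\times U)\longrightarrow X(U)\times X(U)
\]
for all $U$. We call $X$ \emph{inhabited} if it has a section Nisnevich locally on $S$. We write $\ul\pi_0X$ for its Nisnevich sheaf of components, and $a$ for real étale sheafification without any $\A^1$-localization.

Let $F$ be a real étale sheaf and let $RU=W_1\amalg\dots\amalg W_n$, with $n\ge1$, be a partition into possibly empty clopen sets. Then $F(U)\simeq\prod_jF(W_j)$. The \emph{patch} of sections $z_1,\dots,z_n\in F(U)$ along the partition is $(z_j|_{W_j})_j$. Freely adjoining patches to a presheaf $X$ produces its \emph{Boolean power} $\B X$. If $U$ is affine and $X(U)\neq\emptyset$, then $\B X(U)$ is the space of locally constant functions from $RU$ to $X(U)$; see Definition~\ref{def:B}. Finally, let $\Sing X(U)=|X(U\times\Delta^\bullet)|$ be the usual singular construction.

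\begin{theorem}[See Theorem \ref{thm:rho} and \S\ref{sec:compare}]\label{thm:intro}
Let $S$ be an arbitrary scheme and $X\in\Spc(S)$.
\begin{enumerate}
\item The space $X$ is $\rho$-local if and only if $X\to aX$ is a monomorphism whose image is closed under patching. It is a real étale sheaf if and only if it is $\rho$-local and $\ul\pi_0X$ is a real étale sheaf.
\item There are natural equivalences
\[
L_\rho X\simeq L_\mot\B X\qquad\text{and}\qquad L_\ret X\simeq L_\Zar\Sing aX .
\]
\item The class of inhabited $X$ for which $L_\rho X\to L_\ret X$ is an equivalence contains every inhabited $X$ with $a\ul\pi_0X=*$. It is closed under finite products, under colimits of nonempty diagrams, and under passing to the target of a map that is surjective on $a\ul\pi_0$.
\item If $X$ is pointed and $a\ul\pi_0X=*$, then $L_\ret X\simeq L_\ret S^0\wedge X$.
\end{enumerate}
\end{theorem}

The class in (3) contains every pointed space built from the spheres $S^i\wedge\Gm^{\wedge j}$, $i,j\ge0$, under colimits. Its extent is shown by the next result. By a \emph{smooth real variety} we mean a connected, separated, smooth $\R$-scheme of finite type. We call it \emph{rationally connected} if the complexification of a smooth compactification is rationally connected.

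\begin{theorem}[See \S\ref{sec:RC}]\label{thm:RC}
For a smooth real variety $X$, the map $L_\rho X\to L_\ret X$ is an equivalence if and only if $X(\R)\ne\emptyset$ and $X$ is rationally connected.
\end{theorem}

Over $\R$ the functor $L_\ret$ is real realization \cite[\S7.2]{ABEH}. So inverting $\rho$ recovers the homotopy type of the real locus of any Fano variety with a real point, however many components this locus has. It does not do so for an elliptic curve.

\begin{rem}[Hypotheses]
For pointed spaces, our locality condition is the one called $\rho_+$-local in \cite{ABEH}. It implies the condition $\Omega_\Gm X\simeq X$, and the two are equivalent for connected $X$ \cite[Lemma 6.1]{ABEH}. The counterexamples supplied by Theorem~\ref{thm:RC} therefore apply to both ways of inverting $\rho$.

If $RS\neq\emptyset$, no smash product formula as in (4) can hold for all pointed $X$, because real étale sheaves are not closed under wedges in $\Spc(S)_*$. Indeed, $aS^0\vee aS^0$ is the subsheaf of $a\{0,1,2\}$ consisting of the functions that Nisnevich locally omit $1$ or $2$. It misses the function on $R\Gm$ equal to $1$ for $t>0$ and to $2$ for $t<0$.
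\end{rem}

\subsection*{Proof structure}
\begin{enumerate}
\item The central step shows that a $\rho$-local space is real étale separated. We reduce this to an equation $\sigma(-1)=\sigma(1)$ in a set of components, and pass to a henselian ring that is maximal for its failure. One Nisnevich square on the affine line then forces the residue field to be real closed. The maximality argument is modelled on a standard proof of Pfister's local--global principle \cite[Chapter VIII]{Lam}. Unlike \cite{Bac18,ABEH}, this step uses no transfers, no results on strongly $\A^1$-invariant sheaves, and no computation of Milnor--Witt $K$-theory.
\item An explicit homotopy shows that $\B\rho$ is a motivic equivalence. Together with the first step this determines $L_\rho$. Boolean powers, and the description of sheaves on a Boolean space by patching operations, come from universal algebra \cite{Fos,Ber}.
\item The formula for $L_\ret$ combines the interval-shaped open sets of \cite[\S5]{ABEH} with the fact that real spectra of local rings behave like profinite sets. It replaces the infinite iteration in \cite[Proposition 5.9]{ABEH}. A precursor for complexes of presheaves over $\R$ is Ayoub's cubical model of real realization, recorded in \cite[\S3]{Ron}.
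\item For Theorem~\ref{thm:RC} we adapt Kollár's proof that $R$-equivalence classes are open \cite[4.2]{Kol99}, working with real intervals in rational curves so as to avoid the boundary. For the converse we construct an $\A^1$-invariant sheaf that detects chains of rational curves.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:prelim} contains conventions and facts about real spectra of local rings. Separatedness is proved in \S\ref{sec:sep}, and $L_\rho$ is determined in \S\ref{sec:B}. In \S\ref{sec:compare} we finish the proof of Theorem~\ref{thm:intro} and recover the telescope formula for connected spaces. Theorem~\ref{thm:RC} is proved in \S\ref{sec:RC}.

\section{Real spectra of local rings}\label{sec:prelim}
\subsubsection*{Conventions}
We regard $a$, $L_\Zar$, $L_\Nis$, $L_\mot$, $L_\rho$ and $L_\ret$ as endofunctors of presheaves of spaces on $\Sm_S$. The last three take values in $\Spc(S)$, and nothing is hypercompleted. Each preserves finite products, since it is the localization at a class of maps stable under products with smooth schemes. Each commutes with restriction to $\Sm_U$ for $U\in\Sm_S$, since restriction is a left adjoint that preserves both the generating maps and the local objects. Thus Theorem~\ref{thm:intro} is Zariski local on $S$. From now on $S$ is quasi-compact and quasi-separated, and objects of $\Sm_S$ are finitely presented.

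For a topology $\tau$, a map of presheaves is \emph{$\tau$-surjective} if it is surjective on the $\tau$-sheafification of $\pi_0$. The map $X\to L_\mot X$ is Nisnevich surjective \cite[\S2, Corollary 3.22]{MV}. Presheaves are evaluated on local rings and other ind-étale extensions by taking filtered colimits.

We use the following standard facts \cite{BCR,Sch}. The space $RA=R\Spec A$ is spectral, and $R$ turns filtered colimits of rings into limits. Étale maps induce local homeomorphisms of real spectra. The small real étale $\infty$-topos of $U$ is $\Shv(RU)$ \cite[Theorem B.10]{ES}. Hence a real étale sheaf $F$ on $\Sm_S$ restricts to a sheaf $F_U$ on $RU$, and $F\mapsto F_U$ preserves limits and colimits \cite[Proposition 4.7]{ABEH}. For $W\subset RU$ open we put $F(W)=F_U(W)$.

\subsubsection*{Signs of units}
The following lemma is well known; compare \cite[\S19.2]{Sch}.

\begin{lem}\label{lem:local}
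Let $(A,\mathfrak m)$ be a local ring.
\begin{enumerate}
\item Each closed point of $RA$ has a neighborhood basis of clopen sets $\{u_1>0,\dots,u_n>0\}$ with $u_i\in A^\times$.
\item Every open cover of $RA$ is refined by the partition according to the signs of finitely many units.
\item If $A$ is henselian and $A/\mathfrak m$ has no ordering, then $RA=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be a closed point. The elements $f$ such that $|(hf)(\alpha)|<1$ for all $h\in A$ form an $\alpha$-convex prime ideal. This ideal defines a specialization of $\alpha$, so it is the support of $\alpha$. Hence, if $f(\alpha)\ne0$, there is an $h$ with $(hf)(\alpha)\ge1$.

Suppose that $f(\alpha)>0$. Then $f'=(1+h^2)f$ satisfies $f'(\alpha)\ge2$. One of $f'$ and $f'-1$ is a unit $u$, and $\alpha\in\{u>0\}\subset\{f>0\}$. This proves (1). Every point specializes to a closed point and $RA$ is quasi-compact, so (2) follows.

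In (3), suppose that $\alpha$ exists. Its support is not $\mathfrak m$, so some $m\in\mathfrak m$ has $m(\alpha)\geq1$. But $t^2-t+m$ has a root in $A$, so $1-4m$ is a square. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:sifted}
For $x\in U\in\Sm_S$, the functor $F\mapsto F(\OO_{U,x})$ from real étale sheaves to spaces preserves finite limits and sifted colimits.
\end{lem}
\begin{proof}
Only sifted colimits need an argument. Put $A=\OO_{U,x}$, so that $RA$ is the intersection of the $RU'$ over affine open neighborhoods $U'$ of $x$. Sheaves on a spectral space are described by a finite limit condition on quasi-compact opens \cite[Theorem 7.3.5.2]{HTT}. It follows that $F(A)=\Gamma(RA,F_U|_{RA})$, so it suffices to treat $\Gamma(RA,-)$.

Let $q:RA\to\Pi$ be the map to the profinite set of connected components. Each fiber of $q$ contains a closed point $\alpha$, and Lemma~\ref{lem:local}(1) gives $(q_*G)_{q(\alpha)}\simeq G_\alpha$. Stalks detect equivalences on a profinite set, so $q_*$ preserves colimits. A sheaf on $\Pi$ is a functor on clopen sets that takes finite disjoint unions to products. Hence $\Gamma(\Pi,-)$ preserves sifted colimits.
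\end{proof}

\begin{cor}[{Compare \cite[Lemma 4.12]{ABEH}}]\label{cor:epi}
A real étale surjective map of real étale sheaves is Zariski surjective. If $F$ is a real étale sheaf, so is $\ul\pi_0F$.
\end{cor}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:sifted} to the \v Cech nerve of the map. For the second, apply the first to $F\to a\pi_0F$ and to its diagonal.
\end{proof}

\section{Real étale separatedness}\label{sec:sep}
\subsubsection*{A local--global principle}
\begin{lem}\label{lem:field}
Let $k$ be a field of characteristic different from $2$, and let $\mathcal I$ be the set of monic irreducible separable polynomials over $k$ of degree at least $2$. Suppose that a subgroup $T\subset k^\times$ contains all squares and all $g(1)/g(0)$ with $g\in\mathcal I$, but not $-1$. Then $k$ is real closed.
\end{lem}
\begin{proof}
Let $g\in\mathcal I$ have degree $d$. Then $g^*=t^dg(1/t)/g(0)$ lies in $\mathcal I$, so $g(1)=g^*(1)/g^*(0)\in T$. By translating the variable we get $g(c)\in T$ for every $c\in k$. If $d$ were odd, then $-g(-t)\in\mathcal I$, and $T$ would contain both $g(0)$ and $-g(0)$. So $d$ is even.

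If $c$ is not a square, then $t^2-c\in\mathcal I$, so $-c\in T$ and $c\notin T$. Therefore $T$ is the group of squares and $k^\times=T\amalg-T$. The values of $t^2+1\in\mathcal I$ lie in $T$, so $T+T\subset T$. Thus $k$ is ordered, its positive elements are squares, and it has no proper extension of odd degree.
\end{proof}

\begin{defn}
Let $E\in\Spc(S)$. A map $\sigma:\Gm\to E$ assigns to each unit $u$ on $U\in\Sm_S$ a class $\sigma(u)\in\pi_0(E(U))$. Say that $\sigma$ is \emph{trivial over $U$} if $\sigma(-1)=\sigma(1)$ in this set. We call $\sigma$ a \emph{sign function} if, for all $U$ and all units $u,v$ on $U$,
\begin{enumerate}
\item $\sigma(uv^2)=\sigma(u)$, and
\item $\sigma(u)=\sigma(1)$ whenever $\sigma$ is trivial over $U$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:line}
Let $\sigma$ be a sign function, $\Spec A\in\Sm_S$, and $g\in A[t]$ with $g(0),g(1)\in A^\times$. Suppose that $Z=\Spec A[t]/(g)$ is étale over $A$ and that $\sigma$ is trivial over $Z$. Then $\sigma(g(0))=\sigma(g(1))$.
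\end{lem}
\begin{proof}
The closed subscheme $Z\times_AZ\subset\A^1_Z$ is the disjoint union of the diagonal and a complement $Z'$. Put $N=\A^1_Z\setminus Z'$. The étale map $N\to\A^1_A$ is an isomorphism over $Z$, so
\[
E(\A^1_A)\simeq E(\A^1_A\setminus Z)\times_{E(N\setminus Z)}E(N).
\]
As $N\setminus Z$ maps to $Z$, the function $\sigma$ is trivial over it. The class $\sigma(g)$ on $\A^1_A\setminus Z$ and the class $\sigma(1)$ on $N$ therefore agree on $N\setminus Z$. So $\sigma(g)$ extends to $\A^1_A$, and $\A^1$-invariance gives the result.
\end{proof}

The hypotheses of this lemma involve finitely many elements and equations, so it also holds for ind-étale algebras $A$.

\begin{proposition}\label{prop:LG}
Suppose that a sign function $\sigma$ is trivial over the members of a real étale cover of $S$. Then it is trivial over $\OO^h_{S,s}$ for each $s\in S$ of residue characteristic different from $2$.
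\end{proposition}
\begin{proof}
Suppose not. For a subextension $k$ of a separable closure of $\kappa(s)$, let $A_k$ be the ind-étale local $\OO^h_{S,s}$-algebra with residue field $k$. Triviality over a filtered colimit implies triviality at some stage. By Zorn's lemma there is a maximal $k$ such that $\sigma$ is not trivial over $A=A_k$. Consider the group
\[
\{u\in A^\times\mid\sigma(cu)=\sigma(c)\text{ for all }c\in A^\times\}.
\]
It contains the squares, hence $1+\mathfrak m_A$, and it does not contain $-1$. It is thus the preimage of a subgroup $T\subset k^\times$ containing the squares and not $-1$.

Lift $\bar g\in\mathcal I$ to a monic $g\in A[t]$. Then $A[t]/(g)\cong A_{k'}$ for a proper extension $k'$ of $k$, so $\sigma$ is trivial over this ring. Lemma~\ref{lem:line}, applied to the polynomials $cg/g(0)$ with $c\in A^\times$, gives $\bar g(1)/\bar g(0)\in T$. By Lemma~\ref{lem:field}, $k$ is real closed. So $\Spec k\to S$ lifts to a member of the given cover, and since $A$ is henselian, so does $\Spec A\to S$. Then $\sigma$ is trivial over $A$, a contradiction.
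\end{proof}

\subsubsection*{Suspensions of covering sieves}
\begin{theorem}\label{thm:sep}
If $X\in\Spc(S)$ is $\rho$-local, then $X\to aX$ is a monomorphism.
\end{theorem}
\begin{proof}
Let $C\subset *$ be the sieve generated by a real étale cover of $S$, and form the pushout $Q=*\amalg_C*$ in presheaves. We claim that $E=L_\rho Q$ is contractible. For this we may assume that $S=\Spec A$ is affine.

The presheaf $Q$ is a presheaf of rings, with $Q(U)=0$ for $U\in C$ and $Q(U)=\Z/2$ otherwise. Since $L_\rho$ preserves finite products, $E$ is a commutative ring object in the homotopy category, in which $2=0$. In particular $M(U)=\pi_0(E(U))$ is a $Q(U)$-algebra, and vanishes for $U\in C$. For a presheaf $K$ over $U$, the set of homotopy classes $[K,E]$ is an $M(U)$-algebra. Hence $M(U)=0$ if and only if $E|_U\simeq*$. In particular, the condition $M(U)=0$ is Nisnevich local on $U$.

The map $\rho:\Z/2\to\Gm$ is a group homomorphism, so
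\[
\sigma:\Gm\longrightarrow L_\rho\Gm\simeq L_\rho(\Z/2)\longrightarrow E
\]
induces homomorphisms $\OO(U)^\times\to(M(U),+)$ with $\sigma(-1)=1$. Thus $\sigma$ is trivial over $U$ exactly when $M(U)=0$, and it is a sign function. Proposition~\ref{prop:LG} and Nisnevich locality give $M(A[1/2])=0$. Now apply Lemma~\ref{lem:line} to $g=1-2t$, for which $A[t]/(g)=A[1/2]$. We obtain $\sigma(1)=\sigma(-1)$ over $A$, which proves the claim.

Mapping $Q\to*$ into $X$ shows that the diagonal of $X(S)\to\Map(C,X)$ is an equivalence, so this map is a monomorphism. The same argument applies over any $U\in\Sm_S$. Hence, for every real étale cover of $U$, the map from $X(U)$ to the limit of $X$ over the \v Cech nerve is a monomorphism. In other words, for all $x,y\in X(U)$, the presheaf on $\Sm_U$ of paths from $x$ to $y$ is a real étale sheaf. Since $a$ is left exact, $X(U)\to aX(U)$ is an equivalence on all path spaces.
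\end{proof}

\section{Boolean powers and $\rho$-localization}\label{sec:B}
\subsubsection*{Boolean powers}
For a finite set $I$, let $\ul I=aI$. Thus $\ul I(U)$ is the set of continuous functions $RU\to I$.

\begin{defn}\label{def:B}
The \emph{Boolean power} of a presheaf $X$ is the coend
\[
\B X=\int^{I}\ul I\times X^I,
\]
formed in presheaves, over the category of nonempty finite sets. The maps $I\to\ul I$ induce a natural map $\eta_X:X\simeq\int^II\times X^I\to\B X$.
\end{defn}

For a space $K$ and a profinite set $\Pi=\lim\Pi_j$, write $K^\Pi=\colim K^{\Pi_j}$. Let $\Pi_U$ be the profinite set of components of $RU$.

\begin{lem}\label{lem:B}
\begin{enumerate}
\item There is a natural equivalence $\B X(U)\simeq X(U)^{\Pi_U}\times\tau_{\le-1}(X(U))$.
\item The functor $\B$ preserves finite products, sifted colimits and motivic equivalences.
\item The map $\eta_{\B X}$ has a retraction $\mu:\B\B X\to\B X$.
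\item The map $a(\eta_X)$ is an equivalence. The image of the resulting map $\B X(U)\to aX(U)$ consists of the patches of sections of $X$ over $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Composition of functions gives a natural map from left to right. If $\Pi_U=\lim\Pi_j$ is nonempty, then $\ul I(U)=\colim_j\operatorname{Hom}(\Pi_j,I)$, and the co-Yoneda lemma shows that this map is an equivalence. If $\Pi_U$ is empty, the coend is $\colim_IX(U)^I$. This colimit can be computed over $\Delta^{\mathrm{op}}$, so it is the realization of the \v Cech nerve of $X(U)\to*$.

(2) The claim about products follows from (1). The other claims hold for each functor $X\mapsto\ul I\times X^I$, and so for the coend.

(3) There is a natural equivalence $(K^\Pi)^{\Pi'}\simeq K^{\Pi\times\Pi'}$. Using (1), let $\mu$ be restriction along the diagonal of $\Pi_U$.

(4) The first claim holds because $a$ preserves colimits and finite products and inverts $I\to\ul I$. Every component of $\B X(U)$ contains the image of some $(\phi,(x_i))\in\ul I(U)\times X(U)^I$. Its image in $aX(U)$ is the patch of the $x_i$ along the sets $\phi^{-1}(i)$.
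\end{proof}

\begin{lem}\label{lem:Brho}
The map $\B\rho:\B S^0\to\B\Gm$ is a motivic equivalence.
\end{lem}
\begin{proof}
A section of $\B\Gm$ over $U$ is a locally constant function $g:RU\to\OO(U)^\times$. Let $\sgn(g):RU\to\{\pm1\}$ send $\xi$ to the sign of the unit $g(\xi)$ at $\xi$. This defines a retraction $\sgn$ of $\B\rho$. Consider
\[
h:\A^1\times\B\Gm\longrightarrow\B\A^1,\qquad h(s,g)=(1-s)^2g+s^2\sgn(g).
\]
We claim that $h$ lands Nisnevich locally in the subpresheaf $\B\Gm$. Over a henselian local ring $A$, each value of the function $h(s,g):RA\to A$ is taken at some closed point $\xi$. The argument for Lemma~\ref{lem:local}(3) shows that $\xi$ is an ordering of the residue field. In that ordered field, $g(\xi)$ and $\sgn(g)(\xi)$ have the same nonzero sign, and $s$ and $1-s$ are not both zero. So $h(s,g)(\xi)$ is a unit, as claimed. Thus $h$ induces an $\A^1$-homotopy on $L_\Nis\B\Gm$ from the identity to $\B\rho\circ\sgn$.
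\end{proof}

\begin{proposition}\label{prop:retract}
If $Y\in\Spc(S)$ and $\eta_Y$ has a retraction, then $Y$ is $\rho$-local. This applies to $Y=L_\mot\B X$ for any presheaf $X$.
\end{proposition}
\begin{proof}
Let $r$ be a retraction. The maps $f\mapsto r\circ\B f$ and $f'\mapsto f'\circ\eta_Z$ exhibit $\Map(Z,Y)$ as a retract of $\Map(\B Z,Y)$, naturally in $Z$. By Lemmas~\ref{lem:B}(2) and~\ref{lem:Brho}, the second functor inverts $\rho\times U$. Hence so does the first.

Now let $\ell:\B X\to Y=L_\mot\B X$ be the localization map. Since $\B\ell$ is a motivic equivalence, there is an $r:\B Y\to Y$ with $r\circ\B\ell\simeq\ell\mu$. Then $r\eta_Y\ell\simeq\ell\mu\eta_{\B X}\simeq\ell$, so $r\eta_Y\simeq\mathrm{id}$.
\end{proof}

\subsubsection*{The $\rho$-local objects}
\begin{theorem}\label{thm:rho}
For $Y\in\Spc(S)$ the following are equivalent.
\begin{enumerate}
\item $Y$ is $\rho$-local.
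\item $Y\to aY$ is a monomorphism whose image is closed under patching.
\item $\eta_Y:Y\to\B Y$ has a retraction.
\end{enumerate}
Moreover, for every presheaf $X$, the map $X\to L_\mot\B X$ exhibits its target as $L_\rho X$.
\end{theorem}
\begin{proof}
If (2) holds, then $\B Y\to aY$ factors through $Y$ by Lemma~\ref{lem:B}(4), which gives (3). Proposition~\ref{prop:retract} shows that (3) implies (1).

Assume (1). By Theorem~\ref{thm:sep}, $Y$ is a Nisnevich subsheaf of $aY$, so membership in $Y$ can be tested locally. By Lemma~\ref{lem:local}(2), a clopen partition of $RU$ is refined, Zariski locally on $U$, by the partition according to the signs of finitely many units. By induction on their number, it suffices to patch two sections $y_+,y_-\in Y(U)$ along $\{u>0\}\amalg\{u<0\}$ for a single unit $u$.

Choose $z\in Y(\Gm\times U)$ with $z(\pm1)\simeq y_\pm$. The section $z(\pm t^2)$ has value $y_\pm$ at both $t=1$ and $t=-1$. By (1) it is homotopic to the constant section $y_\pm$. Hence $z(u)\simeq y_\pm$ over the étale $U$-scheme
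\[
U_\pm=\Spec_U\OO_U[\tfrac12,t]/(t^2\mp u).
\]
The open set $\{t>0\}\subset RU_\pm$ maps homeomorphically onto $\{\pm u>0\}\subset RU$. Therefore $z(u)\in Y(U)$ is the required patch, and (2) holds.

For the last assertion, $L_\mot\B X$ is $\rho$-local by Proposition~\ref{prop:retract}. It remains to show that $L_\rho$ inverts $\eta_X$. By the coend formula it suffices that $L_\rho$ inverts $I\to\ul I$ for $I$ finite and nonempty. If $Y$ is $\rho$-local, then $\Map(\ul I,Y)\to\Map(I,Y)$ is an inclusion between unions of components of $\Map(\ul I,aY)\simeq\Map(I,aY)$. Given $(y_i)\in Y(S)^I$, the associated map $\ul I\to aY$ sends $\phi$ to the patch of the $y_i$ along the sets $\phi^{-1}(i)$. It lands in $Y$ by (2), so the inclusion is an equivalence.
\end{proof}

\section{Comparison with real étale localization}\label{sec:compare}
\subsubsection*{When the two localizations agree}
\begin{proposition}\label{prop:criterion}
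For $Y\in\Spc(S)$ the following are equivalent.
\begin{enumerate}
\item $Y$ is a real étale sheaf.
\item $Y$ is $\rho$-local and $\ul\pi_0Y$ is a real étale sheaf.
\item $Y$ is $\rho$-local and receives a real étale surjective map from a real étale sheaf $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (1) implies the others by Theorem~\ref{thm:rho} and Corollary~\ref{cor:epi}. For the converses, $Y\to aY$ is a monomorphism by Theorem~\ref{thm:sep}, and we need it to be Nisnevich surjective. Under (2), $\ul\pi_0Y\to\ul\pi_0aY$ is a real étale local isomorphism of real étale sheaves, hence an isomorphism. Under (3), the composite $F\to Y\to aY$ is Zariski surjective by Corollary~\ref{cor:epi}.
\end{proof}

In particular there is a natural map $L_\rho X\to L_\ret X$. It is an equivalence exactly when $L_\rho X$ is a real étale sheaf. Call a presheaf $X$ \emph{good} if this holds and $X$ is inhabited. Note that $X\to L_\rho X=L_\mot\B X$ is always real étale surjective, by Lemma~\ref{lem:B}(4).

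\begin{theorem}\label{thm:good}
\begin{enumerate}
\item If $X$ is good and $X\to X'$ is real étale surjective, then $X'$ is good.
\item If $X$ is inhabited and $a\pi_0X=*$, then $X$ is good.
\item Good objects are closed under finite products and colimits of nonempty diagrams, both in presheaves and in $\Spc(S)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Proposition~\ref{prop:criterion}(3) to $L_\rho X\to L_\rho X'$. Claim (2) is Nisnevich local on $S$, so it follows from (1) applied to a point $*\to X$.

In (3), finite products are clear. By (1) it remains to treat a nonempty coproduct of presheaves $Z=\coprod_jF_j$, and we may assume that each $F_j$ is an inhabited real étale sheaf. Put $Y=L_\rho Z$. The map $aZ\to aY$ is real étale surjective, so by Proposition~\ref{prop:criterion} it suffices to show that it lands in $Y$.

A section $z\in aZ(U)$ is given by a clopen partition $RU=\coprod_{j\in J}W_j$ and sections $z_j\in F_j(W_j)$, for some finite nonempty set $J$ of indices. After passing to a Nisnevich cover of $U$, the spaces $F_j(U)\simeq F_j(W_j)\times F_j(RU\setminus W_j)$ with $j\in J$ are nonempty. Each $z_j$ then extends to $U$. So $z$ is a patch of sections of $Z$, and its image lies in $Y$ by Theorem~\ref{thm:rho}.
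\end{proof}

\subsubsection*{Smash products}
We first recover the telescope formula. We use \cite[Lemma 6.4]{ABEH}, which states that for $X$ pointed and connected, $T=X[\rho^{-1}]$ is $\Sigma\rho$-local; that is, $\rho^*:\Omega_\Gm\Omega T\to\Omega T$ is an equivalence.

\begin{cor}[{\cite[Theorem 6.12]{ABEH}}]\label{cor:tel}
If $X\in\Spc(S)_*$ is connected, then $X[\rho^{-1}]\simeq L_\ret X$.
\end{cor}
\begin{proof}
The group $G=\Omega T$ satisfies $G^{\Gm}\simeq G\times\Omega_\Gm G$, so it is $\rho$-local. As $T$ is connected, it is the realization of the bar construction on $G$. The endofunctor $L_\rho=L_\mot\B$ of $\Spc(S)$ preserves sifted colimits by Lemma~\ref{lem:B}(2), so $T$ is $\rho$-local. Since $L_\rho$ inverts $X\to T$, we have $T\simeq L_\rho X$. Now use Theorem~\ref{thm:good}(2).
\end{proof}

\begin{rem}
We included this proof because the January 2025 version of \cite{ABEH} treats the unreduced suspension of a covering sieve as connected (Remark 6.10 and Lemma 6.11 there). It need not be: the empty cover of $\Spec\C$ gives $S^0$. This suspension is the presheaf $Q$ handled in Theorem~\ref{thm:sep}.
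\end{rem}

By Theorems~\ref{thm:rho} and~\ref{thm:good}, $L_\ret S^0\simeq L_\mot\mathbf b$, where $\mathbf b=\B S^0=\ul{\{0,1\}}$. We point $\mathbf b$ at $0$. Multiplication makes it a monoid for the smash product.

\begin{theorem}\label{thm:smash}
If $X\in\Spc(S)_*$ and $a\pi_0X=*$, then $L_\ret X\simeq L_\mot(\mathbf b\wedge X)$.
\end{theorem}
\begin{proof}
Put $Y=L_\mot(\mathbf b\wedge X)$. The functor $L_\ret$ inverts $X\to Y$, so we must show that $Y$ is a real étale sheaf. For a unit $u$ on $U$, let $[u]\in\mathbf b(U)$ be the indicator function of $\{u<0\}$.

We first show that $Y$ is connected. Given $x\in X(U)$, define $\sigma:\Gm\to Y|_U$ by $\sigma(u)=[u]\wedge x$. We have $\sigma(1)=*$ and $\sigma(u)=[u]\cdot\sigma(-1)$ for the action of $\mathbf b$ on $Y$, so $\sigma$ is a sign function. By hypothesis it is trivial over a real étale cover of $U$. By Proposition~\ref{prop:LG} it is trivial over the henselizations of $U$ in residue characteristic different from $2$. It is trivial over the others because there $\mathbf b=*$, by Lemma~\ref{lem:local}(3). So, Nisnevich locally, $1\wedge x$ is homotopic to the base point, and hence so is $b\wedge x$ for every $b$. Since $\mathbf b\times X\to Y$ is Nisnevich surjective, $Y$ is connected.

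The maps $u_1\wedge\dots\wedge u_n\mapsto[u_1]\cdots[u_n]$ define a map $S^0[\rho^{-1}]\to\mathbf b$ under $S^0$. Together with the action of $\mathbf b$, it exhibits $Y$ as a retract of $Y[\rho^{-1}]$. The latter is a real étale sheaf by Corollary~\ref{cor:tel}.
\end{proof}

\subsubsection*{A formula for real étale localization}
For $W\subset RU$ open, let $e(W)\subset aU$ be the corresponding subsheaf, so that $F(W)=\Map(e(W),F)$. Let $U$ be of finite type over $\Z$ and $p:R\A^1_U\to RU$ the projection. We quote two results.
\begin{enumerate}[label=(H\arabic*)]
\item The $\infty$-topoi $\Shv(RU)$ and $\Shv(R\A^1_U)$ are hypercomplete, and $p^*$ is fully faithful \cite[Theorem 4.5 and Proposition 5.7]{ABEH}.
\item The space $R\A^1_U$ has a basis of \emph{interval-shaped} open sets $W$. For these, $p(W)$ is open, the projection $e(W)\to e(pW)$ has a section $g$, and there is a homotopy $\A^1\times e(W)\to e(W)$ from the identity to $gp$ \cite[Proposition 5.6 and the proofs of Lemmas 5.10 and 5.12]{ABEH}.
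\end{enumerate}
The homotopy moves each point along the segment joining it to the graph of $g$. For the parameter one can use
\[
\phi(s)=\frac{s^2}{s^2+(1-s)^2},
\]
which satisfies $\phi(0)=0$, $\phi(1)=1$, and $0\le\phi\le1$ on every ordered field.

\begin{theorem}\label{thm:sing}
If $F$ is a real étale sheaf on $\Sm_S$, then $L_\Zar\Sing F$ is an $\A^1$-invariant real étale sheaf. Consequently $L_\ret\simeq L_\mot a\simeq L_\Zar\Sing a$.
\end{theorem}
\begin{proof}
The second assertion follows from the first, since $F\to L_\Zar\Sing F$ is a motivic equivalence.

Suppose first that $S$ is of finite type over $\Z$. Then $G=a\Sing F$ is the realization, in real étale sheaves, of the real étale sheaves $F^{\Delta^n}$. By Lemma~\ref{lem:sifted}, $\Sing F\to G$ is an equivalence on Zariski stalks. Our schemes are noetherian of finite dimension, so $G\simeq L_\Zar\Sing F$.

By (H1), to prove that $G$ is $\A^1$-invariant it suffices to show that $p^*G_U\to G_{\A^1_U}$ is an equivalence on the stalk at each $\xi\in R\A^1_U$. Put $P(W)=|\Map(e(W)\times\Delta^\bullet,F)|$. Since stalks commute with realizations, the map in question is
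\[
\colim_{V\ni p(\xi)}P(V)\longrightarrow\colim_{W\ni\xi}P(W).
\]
As $W$ runs through the interval-shaped neighborhoods of $\xi$, the sets $W$ and $p(W)$ run through neighborhood bases of $\xi$ and $p(\xi)$. The functor $|\Map(-\times\Delta^\bullet,F)|$ turns $\A^1$-homotopies into homotopies, so $P(pW)\to P(W)$ is an equivalence by (H2). This settles the finite type case.

In general we may assume that $S=\lim S_\lambda$ is a cofiltered limit of affine schemes of finite type over $\Z$, with projections $f_\lambda$. The sheaves $G_\lambda=L_\Zar\Sing f_{\lambda*}F$ are $\A^1$-invariant real étale sheaves, hence $\rho$-local. Using pullback of presheaves, put $G=\colim f_\lambda^*G_\lambda$. Since $\Sm_S=\colim\Sm_{S_\lambda}$, we have $G(U)=\colim G_\lambda(U_\lambda)$ for a system of models $U_\lambda$ of $U$. In the same way $\Sing F=\colim f_\lambda^*\Sing f_{\lambda*}F$, so $\Sing F\to G$ is a Zariski equivalence.

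Nisnevich excision, $\A^1$-invariance and $\rho$-locality are finite limit conditions on diagrams defined over some $S_\lambda$. They therefore pass to $G$. Thus $G\simeq L_\Zar\Sing F$ is a $\rho$-local motivic space. The map $F\to G$ is Zariski surjective, so $G$ is a real étale sheaf by Proposition~\ref{prop:criterion}.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{Rationally connected varieties}\label{sec:RC}
In this section $S=\Spec\R$, and we prove Theorem~\ref{thm:RC}.

\subsection{Sufficiency}
\begin{lem}\label{lem:remove}
Let $Y$ be inhabited and $\rho$-local, $V\in\Sm_\R$, and $Z\subset V$ closed with $Z(\R)=\emptyset$. Then $Y(V)\simeq Y(V\setminus Z)$.
\end{lem}
\begin{proof}
By the Artin--Lang theorem $RZ=\emptyset$, so $aY(V)\simeq aY(V\setminus Z)$. By Theorem~\ref{thm:sep}, it suffices to show that $Y$ and $aY$ agree on a Nisnevich neighborhood of each point of $Z$. By Lemma~\ref{lem:local}(3) there is such a neighborhood $V'$ with $RV'=\emptyset$. Then $Y(V')$ is a nonempty subspace of $aY(V')=*$.
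\end{proof}

A morphism $f:\P^1\to\bar X$ is \emph{very free} if $f^*T_{\bar X}$ is ample, that is, if $H^1(\P^1,f^*T_{\bar X}(-2))=0$. This is an open condition. It implies that restriction of morphisms to any length two subscheme of $\P^1$ is smooth at $[f]$ \cite[II.1.7 and II.3.5]{Kol96}. We use Kollár's theorem \cite[Theorem 1.4]{Kol99}: every real point of a smooth proper rationally connected real variety lies in $f(\P^1(\R))$ for some very free $f$ defined over $\R$.

\begin{lem}\label{lem:tangent}
Let $\bar X$ be a smooth projective rationally connected real variety, $x\in\bar X(\R)$ and $0\ne v\in T_x\bar X$. There is a very free $f:\P^1_\R\to\bar X$ with $f(0)=x$ and $f'(0)\in\R_{>0}\,v$.
\end{lem}
\begin{proof}
Let $b:\tilde X\to\bar X$ be the blowup at $x$. Kollár's theorem gives a real very free $\tilde f:\P^1\to\tilde X$ with $\tilde f(0)=[v]$. Taking the $1$-jet at $0$ is smooth at $[\tilde f]$, hence open on nearby real points. We may thus perturb $\tilde f$, keeping $\tilde f(0)$ fixed, so that it is transverse to the exceptional divisor at $0$. Then $f=b\tilde f$ has $f'(0)\in\R^\times v$, and the substitution $t\mapsto-t$ corrects the sign if necessary. The map $\tilde f^*T_{\tilde X}\to f^*T_{\bar X}$ is generically an isomorphism, so $f$ is very free.
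\end{proof}

\begin{proposition}\label{prop:if}
A rationally connected smooth real variety $X$ with a real point is good.
\end{proposition}
\begin{proof}
Real points are Zariski dense in $X$, so each nonempty open subset satisfies the hypotheses. By Theorem~\ref{thm:good} we may assume that $X$ is affine of positive dimension. Choose a smooth projective compactification $\bar X$ whose boundary $D$ has strict normal crossings. Put $Y=L_\rho X$.

Let $x\in\bar X(\R)$. On a Zariski neighborhood $O$ of $x$, write $D=\{z_1\cdots z_m=0\}$, where $m\geq0$ and the $z_i$ are part of a regular system of parameters at $x$. The set $(O\cap X)(\R)$ is the union of $2^m$ orthants, defined by the signs of the $z_i$. We claim that for each orthant $O^+$ there is a smooth morphism $H\to X$ such that
\begin{enumerate}[label=(\alph*)]
\item the image of $H(\R)$ contains the intersection of $O^+$ with a Euclidean neighborhood of $x$, and
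\item the composite $H\to X\to Y$ factors, up to homotopy, through $\Spec\R$.
\end{enumerate}

After changing signs, $O^+=\{z_1>0,\dots,z_m>0\}$. Apply Lemma~\ref{lem:tangent} to a nonzero vector on which all $dz_i$ are positive. After rescaling the parameter, we obtain a very free $f$ with $f(0)=x$ such that
\begin{equation*}
f([0,1])\subset O(\R)\quad\text{and}\quad(z_i\circ f)'>0\text{ on }[0,1]\text{ for all }i.\tag{$*$}
\end{equation*}
In particular $y=f(1)$ lies in $X(\R)$. In the scheme of morphisms $\P^1\to\bar X$ sending $1$ to $y$, choose an affine neighborhood $H_0$ of $[f]$ on which evaluation at $0$ is a smooth map $\ev_0:H_0\to O$. Condition $(*)$ is open in $H_0(\R)$, so it holds on a ball $\{\beta>0\}$ around $[f]$, with $\beta\in\OO(H_0)$.

Let $H\to H_0$ be the étale map obtained by inverting $\beta$ and the functions $z_i\circ\ev_0$ and adjoining their square roots. Then $\ev_0$ induces a smooth map $H\to X$. Its image on real points is $\ev_0(\{\beta>0\})\cap O^+$, which proves (a).

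View the rational function $\phi$ of \S\ref{sec:compare} as a morphism $\A^1\to\P^1$, and define
\[
\Phi:H\times\A^1\longrightarrow\bar X,\qquad\Phi(h,s)=h(\phi(s)).
\]
For $h\in H(\R)$, each $z_i\circ h$ is positive at $0$ and increasing on $[0,1]$. So $Z=\Phi^{-1}(D)$ has no real points. Moreover $Z$ is disjoint from $H\times\{0,1\}$. By Lemma~\ref{lem:remove}, the composite $(H\times\A^1)\setminus Z\to X\to Y$ extends to $H\times\A^1$. This is an $\A^1$-homotopy from $H\to Y$ to the constant map $y$, which proves (b).

Since $\bar X(\R)$ is compact, finitely many of these maps $H_j\to X$, $j\in I$, are jointly surjective on real points. By Tarski's principle they are jointly surjective on points over every real closed extension of $\R$. As they are smooth, $\coprod H_j\to X$ is real étale surjective. So is $X\to Y$. By (b) we obtain a real étale surjective map $I\to Y$ from a nonempty finite set. Theorem~\ref{thm:good} shows that $Y$, and hence $X$, is good.
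\end{proof}

\subsection{Necessity}
Let $X$ be a smooth real variety with a smooth compactification $\bar X$. For an algebraically closed field $\Omega\supset\C$, let $\Lambda(\Omega)$ be the quotient of $\bar X(\Omega)$ by the relation of being joined by a chain of rational curves. Chains of rational curves spread out and specialize \cite[II.2 and IV.3]{Kol96}. This has two consequences.
\begin{enumerate}[label=(C\arabic*)]
\item For $\Omega\subset\Omega'$, the map $\Lambda(\Omega)\to\Lambda(\Omega')$ is injective.
\item Let $V$ be an irreducible $\Omega$-variety, $f:V\to\bar X_\Omega$ a morphism and $c\in\Lambda(\Omega)$. If $f$ has class $c$ at the geometric generic point of $V$, then it has class $c$ at every geometric point.
\end{enumerate}

For $\xi\in RU$, let $r_\xi$ be the associated real closed field. Define
\[
\tilde N(U)=\prod_{\xi\in RU}\Lambda(r_\xi[i]).
\]
This is a real étale sheaf of sets, because étale maps do not change the fields $r_\xi$. A section of $\B\bar X$ over $U$ is a locally constant function $g:RU\to\bar X(U)$. Evaluating each morphism $g(\xi)$ at $\xi$ gives a map $\B\bar X\to\tilde N$. Let $N\subset\tilde N$ be its image as a Nisnevich sheaf.

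\begin{lem}\label{lem:N}
The sheaf $N$ is $\A^1$-invariant.
\end{lem}
\begin{proof}
Let $y\in N(\A^1_U)$ and $\alpha\in RU$, and put $r=r_\alpha$. The fiber of $R\A^1_U$ over $\alpha$ is $R\A^1_r$ \cite[Proposition 1.7]{Sch}. We must show that on this fiber all $y_\xi$ come from a single element of $\Lambda(r[i])$. The space $R\A^1_r$ is connected, so by (C1) it suffices to prove this near each of its points.

There is a Nisnevich cover $V\to\A^1_r$ such that, locally on $RV$, the section $y$ is given by a morphism $V\to\bar X$. This cover has a section over a dense open $O\subset\A^1_r$. Locally on $RO$, therefore, $y$ is given by a morphism $O\to\bar X$. Such a morphism extends to $\P^1_r$, which proves the assertion on $RO$.

Any remaining point is an element $t_0\in r$. Lift it to $v\in V(r)$, and let $V'$ be the component of $V$ through $v$. It is a geometrically irreducible curve over $r$. Near $v$, the section $y$ is given by one morphism $f:V'\to\bar X$. Every neighborhood of $v$ in $RV'$ contains a point supported at the generic point of $V'$, and such a point lies over $RO$. Hence the class of $f$ at the geometric generic point comes from some $c\in\Lambda(r[i])$. By (C2), $y$ has the constant value $c$ near $v$, and so near $t_0$.
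\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RC}]
Sufficiency is Proposition~\ref{prop:if}. Suppose conversely that $L_\rho X\simeq L_\ret X$.

Let $K/\R$ be a finitely generated field with no ordering. Then $L_\ret X(K)=*$. Since $\B X\to L_\rho X$ is Nisnevich surjective, Lemma~\ref{lem:B}(1) gives $X(K)\neq\emptyset$. If $X(\R)$ were empty, the real Nullstellensatz would give an $m$ such that $-1$ is a sum of $m$ squares on each member of a finite affine cover of $X$. Then $-1$ would be a sum of $m$ squares in every such $K$. This contradicts Pfister's theorem that the function fields of the quadrics $\sum t_j^2=-1$ have unbounded level \cite[Chapter XI, \S2]{Lam}. So $X(\R)\neq\emptyset$. In particular, $X$ is geometrically irreducible and its function field has an ordering $\xi$.

By Theorem~\ref{thm:rho} and Lemma~\ref{lem:N}, the map $X\to N$ factors through $L_\rho X=L_\mot\B X$. Every $\A^1$-invariant real étale sheaf over $\R$ is the constant real étale sheaf on its space of global sections \cite[Theorem 5.13]{ABEH}. Hence, real étale locally on $X$, the map $X\to L_\rho X$ factors through $\Spec\R$, and so does $X\to N$. Evaluating at $\xi$, we find that the class of the geometric generic point of $\bar X_\C$ comes from $\Lambda(\C)$. By (C2), $\bar X_\C$ is rationally chain connected. A smooth proper rationally chain connected variety in characteristic zero is rationally connected \cite[IV.3.10]{Kol96}.
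\end{proof}

\end{document}
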